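# Two Places at Infinity and Levin's Conjectures on Integral Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Siegel's theorem, an affine curve with infinitely many integral points has at most two places at infinity. We extend this to every dimension. If an affine variety dominates no variety of log general type, then there are two valuations such that every nonconstant regular function has a pole at one of them. Combined with the recently announced proof of Vojta's conjecture, this proves Levin's Main and General Siegel-type Conjectures for Iitaka dimension one, and gives the sharp bound for Iitaka dimension two. We also show, unconditionally, that Levin's conjecture for $n+2$ big divisors on an $n$-fold is false for every $n\ge3$, both for integral points and for entire curves.

---

Let $k$ be a number field, let $S$ be a finite set of places of $k$ containing the archimedean ones, and let $D=D_1+\dots+D_r$ be a sum of effective Cartier divisors on a complete variety $X$ over $k$. The inequality of Ru and Vojta [2020], and its extension to closed subschemes in [Vojta 2020pre], descend from work on one question: how large must $r$ be to force the integral points of $X\setminus D$ into a proper closed subset? Levin proposed a general answer.

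**Definition 0.1.** Let $m$ and $\kappa$ be positive integers. The divisors $D_1,\dots,D_r$ are **of type $(m,\kappa)$** if no point lies on more than $m$ of them, and each has Iitaka dimension at least $\kappa$.

The divisors may have common components, and there is no condition on singularities.

**Conjecture 0.2** ([Levin 2009]). *Let $D_1,\dots,D_r$ be of type $(m,\kappa)$.*

(a) **(Arithmetic part)** *If $r>m+m(2d-1)/\kappa$, then no $(D,S)$-integral set of points of degree at most $d$ over $k$ is Zariski dense.*

(b) **(Analytic part)** *If the ground field is $\mathbb C$ and $r>m+m/\kappa$, then no holomorphic map $\mathbb C\to X\setminus D$ has Zariski-dense image.*

Part (a) is the General Siegel-type Conjecture, and its case $d=1$ is the Main Siegel-type Conjecture.

For $d=1$, Levin [2009] proved degeneracy for big divisors when $r$ exceeds a constant multiple of $m\dim X$. Autissier [2011] needs only $r\ge2\dim X\ge4$, but for ample divisors that intersect properly. Noguchi and Winkelmann [2002] give bounds that involve the Picard number. See also [Heier and Levin 2020].

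A proof of Vojta's conjecture was announced in December 2026. We use only the following standard consequence of it (see [Vojta 2011, Prop. 15.9]).

**Theorem 0.3** ([OpenAI 2026pre]). *Let $W$ be a smooth projective variety of positive dimension over a number field, and let $\Gamma$ be a simple normal crossings divisor on $W$ with $K_W+\Gamma$ big. Then no $(\Gamma,S)$-integral set of rational points is Zariski dense.*

**Remark 0.4.** I quote this result from a preprint whose proof I have not checked. Theorems 0.5 and 0.6 and Corollary 0.7 depend on it, through Lemma 5.1 alone. Theorems 0.8, 0.10 and 0.11 are independent of it.

Levin observed that Theorem 0.3 would give his bound $r\ge\dim X+2$ for ample divisors with normal crossings on a smooth variety. In general, however, Definition 0.1 says nothing directly about a canonical class, and $X\setminus D$ need not be of log general type. In fact most cases of Conjecture 0.2 turn out to be false.

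The main theorem of this paper is a form of Siegel's theorem that mentions no divisors at all.

**Theorem 0.5.** *Let $U$ be a variety over $k$, and let $\mathcal R\subseteq U(\bar k)$ be a Zariski-dense set of points of degree at most $d$. Then there are $2d$ valuations of $k(U)$, trivial on $k$, such that every nonconstant regular function on $U$ with bounded denominators on $\mathcal R$ has a pole at one of them.*

The number of valuations depends neither on $S$ nor on $\dim U$. For a curve and $d=1$, the statement says that there are at most two points at infinity.

**Theorem 0.6.** *Let $D_1,\dots,D_r$ be of type $(m,\kappa)$. Assume that some $(D,S)$-integral set of points of degree at most $d$ is Zariski dense in $X$. Then*

(a) *$r\le 2dm$; and*

(b) *$r\le 2dm-1$ if $\kappa\ge2$.*

Part (a) is Conjecture 0.2a for $\kappa=1$ and all $d$.

**Corollary 0.7.** *Assume that $X$ is projective, that the $D_i$ are big, that no $m+1$ of them meet, and that $r>2dm$. Then there is a proper closed subset $Z$, independent of $k$ and $S$, such that every $(D,S)$-integral set of points of degree at most $d$ has only finitely many points outside $Z$. If the $D_i$ are ample, one may take $Z=\emptyset$.*

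At the other extreme, for $\kappa=m=\dim X=n$, Conjecture 0.2 predicts that $n+2$ big divisors suffice, as $n+2$ hyperplanes do. Parts (b) and (c) of the next theorem disprove this.

**Theorem 0.8.** *Let $(n,m,r)$ be one of the following:*

(a) *$1\le n\le m$ and $r=2m-n+1$;*

(b) *$m=n\ge3$ and $r=n+2$;*

(c) *$m=n=3e-2$ and $r=4e-2$, with $e\ge2$.*

*Then there are a smooth projective rational variety $X$ of dimension $n$ over $\mathbb Q$, and big base point free effective divisors $D_1,\dots,D_r$ on $X$, no $m+1$ of which meet, such that $X\setminus D$ contains both a Zariski-dense $(D,\{2,\infty\})$-integral set of rational points and a Zariski-dense entire curve.*

**Remark 0.9.** Let $d=1$. By part (a), both bounds in Theorem 0.6 are sharp. Together the two theorems decide the Main Siegel-type Conjecture for all $1\le\kappa\le m$: it holds exactly when $\kappa=1$ or $\kappa=m=2$. (For $1<\kappa<m$, note that $2m-\kappa+1>m+m/\kappa$.)

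Two problems are not solved here. The best bound for $\kappa\ge3$ is not determined in general. For $\kappa=m\equiv1\pmod 3$ it lies between $(4m+2)/3$ and $2m-1$. Also, Conjecture 0.2b for $\kappa=1$ is obtained only when $m\le2$ or $\dim X\le2$ (Remark 5.2).

The upper bounds come from two geometric theorems. In both, $F$ is an algebraically closed field of characteristic $0$.

**Theorem 0.10.** *Let $A\ne F$ be a finitely generated $F$-domain with fraction field $K$, and assume that $\operatorname{Spec}A$ is not of log general type. Then there is a field $F\subseteq K_0\subsetneq K$, algebraically closed in $K$, for which one of the following holds.*

(I) *There is a discrete valuation $w$ of $K$, trivial on $K_0$, at which every element of $A\setminus K_0$ has a pole.*

(II) *$K=K_0(t)$ and $A\subseteq K_0[t,t^{-1}]$.*

Call an $F$-domain $R$ **parabolic** if no finitely generated subalgebra $A\ne F$ has $\operatorname{Spec}A$ of log general type.

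**Theorem 0.11.** *Let $R$ be a parabolic subalgebra of a field $\Omega\supseteq F$. Then there are two valuations of $\Omega$, trivial on $F$, such that every element of $R\setminus F$ has a pole at one of them.*

Section 1 fixes notation. Section 2 proves Theorem 0.10 using the minimal model program, and Section 3 deduces Theorem 0.11. Section 4 turns these into bounds on $r$, and Section 5 passes to integral points. Section 6 gives a way of producing dense sets of integral points, which Section 7 applies to prove Theorem 0.8.

## §1. Notation and Conventions

All fields have characteristic $0$, and varieties are geometrically integral. Iitaka dimensions are computed on the normalization. Results quoted over $\mathbb C$ are applied over other algebraically closed fields by the Lefschetz principle.

A set $\mathcal R\subseteq(X\setminus D)(\bar k)$ is **$(D,S)$-integral** if a Weil function for $D$ is bounded above on $\mathcal R$ by an $M_k$-constant, at all places not over $S$. A function $f$ has **bounded denominators** on $\mathcal R$ if, for some integer $N>0$, all values of $Nf$ on $\mathcal R$ are integral over $\mathcal O_{k,S}$. On a $(D,S)$-integral set, every $f\in H^0(X,\ell D)$ has bounded denominators, since $\log|f|_v\le\ell\lambda_{D,v}$ up to an $M_k$-constant.

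Valuations are Krull valuations, trivial on the ground field. An element $f$ has a **pole** at $w$ if $w(f)<0$. A set has a pole at $w$ if one of its elements does. Valuations extend to arbitrary field extensions, and we extend them without comment.

We also need composite valuations. Let $w$ be a valuation of $K$ that is trivial on $K_0$, and let $w'$ be a valuation of a subfield of $K_0$. Extend $w'$ to the residue field of $w$. The elements of $\mathcal O_w$ whose residues lie in $\mathcal O_{w'}$ form a valuation ring of $K$, and we write $w*w'$ for its valuation. An element with a pole at $w$ or at $w'$ has a pole at $w*w'$.

For a quasi-projective variety $V$, choose a proper birational morphism $W\setminus\Gamma\to V$, with $W$ smooth and projective and $\Gamma$ a simple normal crossings divisor. Put $\bar\kappa(V)=\kappa(K_W+\Gamma)$. Then $V$ is **of log general type** if $\bar\kappa(V)=\dim V$. The number $\bar\kappa(V)$ is independent of the choices and is unchanged by field extension. By [Iitaka 1982, Ch. 11],

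$$\bar\kappa(V)\ge\bar\kappa(V')\quad\text{for every dominant generically finite morphism }V\to V'.\tag{1.1}$$

## §2. Affine Varieties Not of Log General Type

This section proves Theorem 0.10. We choose a fibration whose generic fiber is not of log general type and has the smallest possible positive dimension. The minimal model program gives that fiber a model of Picard number one. On such a model, two boundary components yield a unit, and a unit yields a smaller fiber.

We use the following results.

**Theorem 2.1.**

(a) ([Birkar et al. 2010, Cor. 1.3.3]) *Let $X\to Z$ be a morphism of normal projective varieties, and let $(X,B)$ be a $\mathbb Q$-factorial klt pair. If $K_X+B$ is not pseudoeffective on the generic fiber, then some $(K_X+B)$-minimal model program over $Z$ ends with a Mori fiber space.*

(b) ([Hacon et al. 2014, Thms. 1.1 and 1.5]) *In fixed dimension, the log canonical thresholds of reduced $\mathbb Q$-Cartier divisors on log canonical varieties satisfy the ascending chain condition. Also, if $I\subseteq[0,1]$ satisfies the descending chain condition, then only finitely many elements of $I$ occur in projective log canonical pairs $(Y,B)$ of that dimension with coefficients in $I$ and $K_Y+B\equiv0$.*

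(c) ([Kovács and Patakfalvi 2017, §9]) *If $V\to C$ is a dominant morphism of smooth quasi-projective varieties whose generic fiber $V_\eta$ is a variety of log general type, then $\bar\kappa(V)\ge\dim V_\eta+\bar\kappa(C)$.*

The use of part (b) in the next lemma follows [Demailly et al. 2013, §8] and [Gongyo 2015].

**Lemma 2.2.** *Let $X\to Z$ be a surjective morphism of smooth projective varieties over $F$, with connected fibers of positive dimension. Let $\Delta$ be a reduced simple normal crossings divisor on $X$. Assume that, on the generic fiber, $\Delta$ is big and $K_X+\Delta$ is not big.*

*Then there are a birational contraction $X\dashrightarrow X'$ and a Mori fiber space $g\colon X'\to Z'$, both over $Z$, with the following properties. Let $Y$ be the generic fiber of $g$, and let $\Delta_Y$ be the divisor on $Y$ induced by $\Delta$.*

(a) *$\bar\kappa(Y_{\rm reg}\setminus\Delta_Y)\le0$.*

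(b) *Any two prime divisors on $Y$ have linearly equivalent positive multiples.*

*Proof.* By Theorem 2.1b, there is a rational $c\in(0,1)$ such that, in dimensions at most $\dim X$:

1. no log canonical threshold of a reduced divisor lies in $[c,1)$; and
2. there is no projective log canonical pair $(\Phi,c'B)$ with $B\ne0$ reduced, $c'\in[c,1)$, and $K_\Phi+c'B\equiv0$.

Indeed, if (2) failed for every $c$, we could take for $I$ a sequence of such $c'$ increasing to $1$.

On the generic fiber, $K_X+c\Delta$ is not pseudoeffective, since adding the big divisor $(1-c)\Delta$ does not make it big. Theorem 2.1a therefore gives $X\dashrightarrow X'$ and $g\colon X'\to Z'$. Let $\Delta'$ be the push-forward of $\Delta$. Then $X'$ is $\mathbb Q$-factorial, $(X',c\Delta')$ is klt, $\rho(X'/Z')=1$, and $-(K_{X'}+c\Delta')$ is $g$-ample.

By the contraction theorem [Kollár and Mori 1998, Thm. 3.25], a divisor that is numerically trivial over $Z'$ is $\mathbb Q$-linearly trivial on $Y$. The closure of a prime divisor of $Y$ is $g$-ample, because $\rho(X'/Z')=1$. This gives (b).

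By (1), the pair $(X',\Delta')$ is log canonical. If $K_{X'}+\Delta'$ were $g$-ample, then $K_{X'}+c'\Delta'$ would be numerically trivial over $Z'$ for some $c'\in(c,1)$, and a general fiber would contradict (2). Hence $K_Y+\Delta_Y$ is either antiample or torsion.

Let $W\to Y$ be a resolution that is an isomorphism over $V=Y_{\rm reg}\setminus\Delta_Y$, and such that $\Gamma=W\setminus V$ is a simple normal crossings divisor. The push-forward of $\Gamma$ is $\Delta_Y$, so

$$h^0(W,\ell(K_W+\Gamma))\le h^0(Y,\ell(K_Y+\Delta_Y))\le1$$

for all sufficiently divisible $\ell>0$. This gives (a). ∎

*Proof of Theorem 0.10.* Call a field $F\subseteq K_0\subsetneq K$ *admissible* if it is algebraically closed in $K$ and the $K_0$-variety $\operatorname{Spec}K_0[A]$ is not of log general type. By hypothesis $F$ is admissible. Choose an admissible $K_0$ of largest transcendence degree.

Let $x_1,\dots,x_M$ generate $A$. Choose smooth projective models $X\to Z$ of $K\supset K_0$ on which each $x_i$ is a morphism to $\mathbb P^1$, and on which the union $\Delta$ of their polar divisors has simple normal crossings. On the generic fiber $X_\eta$, the $x_i$ define a morphism to a power of $\mathbb P^1$ that is birational onto its image. Thus $\Delta_\eta$ is big, and

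$$X_\eta\setminus\Delta_\eta\to\operatorname{Spec}K_0[A]$$

is proper and birational. In particular $K_{X_\eta}+\Delta_\eta$ is not big, and Lemma 2.2 applies.

Let $V=Y_{\rm reg}\setminus\Delta_Y$ and $K_0'=F(Z')$. The field $K_0'$ contains $K_0$, differs from $K$, and is algebraically closed in $K$. Every prime divisor of $X'$ comes from one on $X$. Hence the elements of $A$ have no poles on $Y$ outside $\Delta_Y$, and we obtain a birational morphism $V\to\operatorname{Spec}K_0'[A]$. By (1.1) and Lemma 2.2a, $K_0'$ is admissible. Therefore $K_0'=K_0$.

So $Y$ is a normal projective variety over $K_0$ with $H^0(Y,\mathcal O_Y)=K_0$. Since $A\not\subseteq K_0$, we have $\Delta_Y\ne0$. If $\Delta_Y$ is a prime divisor over $K_0$, then (I) holds with $w=\operatorname{ord}_{\Delta_Y}$.

Assume that $\Delta_Y$ has at least two components. By Lemma 2.2b there is a nonconstant unit $u$ on $V$. Let $K_1$ be the algebraic closure of $K_0(u)$ in $K$, and let $C$ be the normalization of $\mathbb G_{m,K_0}$ in $K_1$. Then $u$ factors through a dominant morphism $V\to C$, and $\bar\kappa(C)\ge0$ by (1.1).

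Suppose that $\dim Y\ge2$. Since $\bar\kappa(V)\le0$, Theorem 2.1c shows that the generic fiber of $V\to C$ is not of log general type. This fiber has a birational morphism to $\operatorname{Spec}K_1[A]$. By (1.1), $K_1$ is admissible, contrary to the choice of $K_0$.

Hence $Y$ is a smooth curve, and $\deg(K_Y+\Delta_Y)\le0$. As $\Delta_Y$ has at least two components, $Y$ has genus $0$ and $\Delta_Y$ consists of two $K_0$-rational points. Thus $V\cong\mathbb G_{m,K_0}$, which is (II). ∎

**Remark 2.3.** In case (I), put $w_+=w_-=w$. In case (II), let $w_+$ and $w_-$ be the orders at $t=\infty$ and $t=0$. In either case $w_\pm$ are trivial on $K_0$, and every element of $A\setminus K_0$ has a pole at one of them.

## §3. Two Places at Infinity

This section proves Theorem 0.11. Iterating Theorem 0.10 gives a tower of fields with two valuations at each level. The point is that valuations at different levels can be composed, so their number does not grow.

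**Lemma 3.1.** *Let $R$ be parabolic and let $\mathcal F\subseteq R\setminus F$ be finite. Then there are two valuations of $F(\mathcal F)$ such that each element of $\mathcal F$ has a pole at one of them.*

*Proof.* We use induction on the transcendence degree of $K=F(\mathcal F)$. If it is $0$, then $\mathcal F$ is empty and the trivial valuation serves twice.

Otherwise apply Theorem 0.10 to $A=F[\mathcal F]$, and let $w_\pm$ be as in Remark 2.3. The set $\mathcal F\cap K_0$ generates a field of smaller transcendence degree, so the inductive hypothesis gives two valuations $w'_\pm$ for it. Then $w_+*w'_+$ and $w_-*w'_-$ have the required property. ∎

*Proof of Theorem 0.11.* Let $\mathcal V$ be the set of valuation rings of $\Omega$ that contain $F$, regarded as a subset of $\{0,1\}^\Omega$. Each defining condition involves only finitely many elements of $\Omega$. So $\mathcal V$ is closed, and hence compact. For $f\in R\setminus F$, the set

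$$\{(\mathcal O_1,\mathcal O_2)\in\mathcal V^2: f\notin\mathcal O_1\cap\mathcal O_2\}$$

is closed. By Lemma 3.1, any finitely many of these sets have a common point. Therefore all of them do. ∎

## §4. Counting Poles

Throughout this section, $R$ is a parabolic subalgebra of a field $\Omega$, and $\mathcal F_1,\dots,\mathcal F_r$ are finite subsets of $R$, with $r\ge1$. For a valuation $w$ of $\Omega$, let $N(w)$ be the number of indices $i$ for which $\mathcal F_i$ has a pole at $w$.

**Proposition 4.1.**

(a) *If $\operatorname{trdeg}_F F(\mathcal F_i)\ge1$ for all $i$, then $N(w_1)+N(w_2)\ge r$ for some $w_1,w_2$.*

(b) *If $\operatorname{trdeg}_F F(\mathcal F_i)\ge2$ for all $i$, then $N(w_1)+N(w_2)\ge r+1$ for some $w_1,w_2$.*

*Proof.* Part (a) follows from Theorem 0.11.

For (b), let $A=F[\bigcup\mathcal F_i]$, and use induction on $\dim A$. Take $K_0$ and $w_\pm$ from Theorem 0.10 and Remark 2.3, and put $I_0=\{i:\mathcal F_i\subseteq K_0\}$. For $i\notin I_0$, the set $\mathcal F_i$ has a pole at $w_+$ or $w_-$.

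If $I_0\ne\emptyset$, apply the inductive hypothesis to the sets $\mathcal F_i$ with $i\in I_0$, obtaining valuations $w'_\pm$. Then

$$N(w_+*w'_+)+N(w_-*w'_-)\ge(r-|I_0|)+(|I_0|+1)=r+1 .$$

Now let $I_0=\emptyset$. It suffices to find one $w$ with $N(w)>r/2$, since we may use it twice. Suppose that there is none. Then the sets $I_\pm$ of indices with a pole at $w_\pm$ are disjoint, and each has $M=r/2$ elements. We are therefore in case (II), with $\mathcal F_i\subseteq K_0[t]$ for $i\in I_+$ and $\mathcal F_i\subseteq K_0[t^{-1}]$ for $i\in I_-$.

Let $Z$ be a normal projective model of $K_0$. It has positive dimension, since $\dim A\ge2$. For a prime divisor $E$ on $Z$ and $s\in\mathbb R$, consider the Gauss valuation

$$w_{E,s}\Bigl(\sum c_jt^j\Bigr)=\min_j\,(\operatorname{ord}_Ec_j+js).$$

Suppose that an element of some $\mathcal F_i$, say with $i\in I_+$, has constant term $c_0\notin F$. Let $E$ be a pole of $c_0$ and take $s\gg0$. Then $\mathcal F_i$ and all the sets indexed by $I_-$ have poles at $w_{E,s}$, a contradiction. The case $i\in I_-$ is symmetric. So all constant terms lie in $F$.

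For each $i$ define

$$a_i(E)=\max\frac{-\operatorname{ord}_Ec}{|j|},$$

where $ct^j$ runs over the nonzero terms with $j\ne0$ of the elements of $\mathcal F_i$. Such terms exist because $I_0=\emptyset$, and $a_i(E)=0$ for all but finitely many $E$. Fix a projective embedding of $Z$. Principal divisors have degree zero, so

$$\sum_Ea_i(E)\deg E\ge0 .\tag{4.1.1}$$

If equality held, then any two such terms $ct^j$ and $c't^{j'}$ would satisfy $j'\operatorname{div}c=j\operatorname{div}c'$. (Here $j$ and $j'$ have the same sign.) This would give $(ct^j)^{j'}/(c't^{j'})^j\in F^*$, and $F(\mathcal F_i)$ would have transcendence degree $1$. Thus (4.1.1) is strict for each $i$, and there is an $E$ with $\sum_ia_i(E)>0$.

List the numbers $a_i(E)$ for $i\in I_+$ as $\alpha_1\ge\dots\ge\alpha_M$, and the numbers $-a_i(E)$ for $i\in I_-$ as $\beta_1\ge\dots\ge\beta_M$. The set belonging to $\alpha_q$ has a pole at $w_{E,s}$ when $s<\alpha_q$. The set belonging to $\beta_q$ has one when $s>\beta_q$. Since $\sum\alpha_q>\sum\beta_q$, we have $\alpha_p>\beta_p$ for some $p$. For $\beta_p<s<\alpha_p$ we get

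$$N(w_{E,s})\ge p+(M-p+1)>r/2,$$

a contradiction. ∎

We now pass from divisors to functions.

**Lemma 4.2.** *Let $D_1,\dots,D_r$ be of type $(m,\kappa)$ on a normal complete variety $X$. For a suitable $\ell>0$ there are finite sets $\mathcal F_i\subseteq H^0(X,\ell D_i)$ of rational functions, each generating a field of transcendence degree at least $\kappa$, such that at most $m$ of the $\mathcal F_i$ have a pole at any one valuation.*

*Proof.* Let $\mathcal F_i$ be a basis of $H^0(X,\ell D_i)$, with $\ell$ sufficiently divisible. A valuation $w$ has a center $x\in X$. If $x\notin D_i$, then $\mathcal F_i\subseteq\mathcal O_{X,x}\subseteq\mathcal O_w$. ∎

**Corollary 4.3.** *Let $D_1,\dots,D_r$ be of type $(m,\kappa)$ on a normal complete variety $X$ over $F$. If $r>2m$, or if $r=2m$ and $\kappa\ge2$, then $X\setminus D$ has a dominant morphism to an affine variety of log general type and positive dimension.*

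*Proof.* By Lemma 4.2 and Proposition 4.1, the ring of regular functions on $X\setminus D$ is not parabolic. ∎

## §5. Conclusion of the Main Proofs

This section proves Theorems 0.5 and 0.6 and Corollary 0.7. It is convenient to place all sequences of integral points in a single ring, in the spirit of Robinson and Roquette [1975].

Fix a nonprincipal ultrafilter on $\mathbb N$, and let $\Omega$ be the corresponding ultrapower of $\bar k$. Let $R\subseteq\Omega$ consist of the classes of sequences that lie in one number field and have bounded denominators. This is a $\bar k$-algebra.

**Lemma 5.1.** *The algebra $R$ is parabolic.*

*Proof.* Let $A=\bar k[g_1,\dots,g_M]\subseteq R$ with $A\ne\bar k$, and let $V=\operatorname{Spec}A\subseteq\mathbb A^M$. After scaling, $(g_1,\dots,g_M)$ is represented by a sequence of points $Q_j$ with $S$-integral coordinates in one number field $k'$.

A polynomial vanishes on $V$ if and only if it vanishes at $Q_j$ for all $j$ in some member of the ultrafilter. Since the ideal of $V$ is finitely generated, the set of $j$ with $Q_j\in V$ belongs to the ultrafilter. It follows that these $Q_j$ are Zariski dense in $V$.

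Choose a proper birational morphism $W\setminus\Gamma\to V$ as in Section 1, such that each $g_i$ is a morphism $W\to\mathbb P^1$. Enlarge $k'$ so that everything is defined over it. By properness, $\Gamma$ is the support of $\sum g_i^*(\infty)$, and this divisor has Weil function $\sum\log^+|g_i|$. So the $Q_j$ outside a proper closed subset of $V$ lift to a Zariski-dense $(\Gamma,S)$-integral subset of $W(k')$. By Theorem 0.3, $K_W+\Gamma$ is not big. ∎

*Proof of Theorem 0.5.* The variety $U$ has countably many closed subsets. We can therefore choose $P_1,P_2,\ldots\in\mathcal R$ such that each proper closed subset contains $P_j$ for only finitely many $j$. Passing to a subsequence, we may assume that all the $P_j$ have the same degree $e\le d$. Let $P_j^{(1)},\dots,P_j^{(e)}$ be the conjugates of $P_j$ over $k$. Evaluation along these sequences gives field embeddings over $\bar k$,

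$$\sigma_l\colon\bar k(U)\to\Omega,\qquad f\mapsto\bigl(f(P_j^{(l)})\bigr)_j,\qquad l=1,\dots,e.$$

Let $f\in\mathcal O(U)$ have bounded denominators on $\mathcal R$. Let $\mathcal E(f)$ be the set of elementary symmetric functions of $\sigma_1f,\dots,\sigma_ef$. These are represented by sequences in $k$ with bounded denominators, so $\mathcal E(f)\subseteq R$. Moreover:

1. $\sigma_1f$ is algebraic over $\bar k(\mathcal E(f))$; and
2. if $\mathcal E(f)$ has a pole at $w$, then $f$ has a pole at $w\circ\sigma_l$ for some $l$.

Let $w_1,w_2$ be the valuations of $\Omega$ given by Theorem 0.11 and Lemma 5.1. If $f$ is nonconstant, then $\mathcal E(f)\not\subseteq\bar k$ by (1). By (2), $f$ then has a pole at one of the $2e$ valuations $w_i\circ\sigma_l$. ∎

*Proof of Theorem 0.6.* Outside a proper closed subset, points lift to the normalization of $X$ with the same degree. So we may assume that $X$ is normal. Let $U=X\setminus D$, take $\mathcal F_i$ from Lemma 4.2, and keep the notation of the preceding proof. Put

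$$\mathcal G_i=\bigcup_{f\in\mathcal F_i}\mathcal E(f)\subseteq R .$$

By (1), each $\bar k(\mathcal G_i)$ has transcendence degree at least $\kappa$. By (2), at most $em\le dm$ of the $\mathcal G_i$ have a pole at any one valuation. Proposition 4.1 gives $r\le2dm$, and $r+1\le2dm$ if $\kappa\ge2$. ∎

*Proof of Corollary 0.7.* Write $\ell D_i\sim H_i+E_i$ with $H_i$ ample and $E_i$ effective, taking $E_i=0$ if $D_i$ is ample. Let $Z=\bigcup\operatorname{Supp}E_i$.

Suppose that infinitely many points of the set lie outside $Z$. Their closure has a component $Y$ of positive dimension, defined over a finite extension of $k$ and not contained in $Z\cup\operatorname{Supp}D$. The restrictions $D_i|_Y$ are effective and big, and hence are of type $(m,1)$. This contradicts Theorem 0.6a. ∎

**Remark 5.2.** Suppose that $X\setminus D$ contains a Zariski-dense entire curve. Then so does $\operatorname{Spec}A$, for every finitely generated subalgebra $A$ of $\mathbb C[\bigcup\mathcal F_i]$. The logarithmic Green–Griffiths conjecture would therefore make this algebra parabolic, and Proposition 4.1 would give the analytic form of Theorem 0.6.

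That conjecture is classical for curves, and for surfaces it is [Guo et al. 2026pre, Thm. 1.2]. This gives Conjecture 0.2b for $\kappa=1$ when $\dim X\le2$. It also gives it when $m\le2$, in any dimension. To see this, let each $\mathcal F_i$ consist of one nonconstant function. Algebraically independent functions have a common pole, at minus the total degree, so the algebra has dimension at most $m$.

## §6. Integrality by Congruences

This section shows how case (II) of Theorem 0.10 produces integral points. A unit $t$ can be chosen congruent to $1$ modulo any given denominator, so multiplication by $t-1$ makes any coefficient from the base integral. The model is the divisibility $(u-1)\mid(v-1)$ between $S$-units; see [Corvaja and Zannier 2010].

Let $K=\mathbb Q(z,t)$, where $z=(z_1,\dots,z_{n-1})$ and $t$ are indeterminates.

**Proposition 6.1.** *Let $r>m$, and let $u_1,\dots,u_r\in K^*$ be of the form $g_i(z)t^{\pm1}$. Assume that*

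(i) *$K$ is algebraic over $\mathbb Q(u_1,\dots,u_r)$; and*

(ii) *for each real valuation $w$ of $\mathbb C(z,t)$, either all the $w(u_i)$ vanish or at least $r-m$ of them are positive.*

*Then the conclusion of Theorem 0.8 holds for $(n,m,r)$.*

*Proof.* After a change of variable we may assume that $u_1=t$.

Let $\Sigma\subseteq\mathbb R^r$ be the set of vectors $(w(u_1),\dots,w(u_r))$, for $w$ a real valuation. It is a finite union of closed polyhedral cones. Indeed, on a smooth projective model where the divisors of the $u_i$ have simple normal crossings, each stratum contributes the cone spanned by the vectors of orders along the components containing it.

By (ii) and compactness, there is an integer $N>0$ such that every $x\in\Sigma$ has at least $r-m$ coordinates with $Nx_i\ge2\|x\|_\infty$. Put $u_0=1$ and

$$\mathcal F_i=\{(t-1)u_i^Nu_j:0\le j\le r\}.$$

If $x$ is the vector of $w$, then $w(t-1)\ge-\|x\|_\infty$. So the elements of $\mathcal F_i$ have valuation at least $Nx_i-2\|x\|_\infty$. Hence at most $m$ of the $\mathcal F_i$ have a pole at $w$.

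Let $X$ be a smooth projective model of $K$ on which all these functions are morphisms to $\mathbb P^1$, and let

$$D_i=\sum_{f\in\mathcal F_i}f^*(\infty).$$

By (i), the set $\mathcal F_i$ defines a generically finite morphism from $X$ to a power of $\mathbb P^1$. So $D_i$ is base point free and big. If a point lies on $D_i$, then $\mathcal F_i$ has a pole at the order of vanishing at that point. So no $m+1$ of the $D_i$ meet.

Write all the functions in the form $f=(t-1)t^ah(z)/q(z)$, with $a\in\mathbb Z$, $h\in\mathbb Z[z]$, and a common denominator $q\in\mathbb Z[z]$.

For each $z\in\mathbb Z^{n-1}$ with $q(z)\ne0$, infinitely many powers $t$ of $2$ are congruent to $1$ modulo the odd part of $q(z)$. These points $(z,t)$ are Zariski dense, and at each of them every $f$ takes a value in $\mathbb Z[1/2]$. Since $\sum_f\log^+|f|$ is a Weil function for $D$, they give a Zariski-dense $(D,\{2,\infty\})$-integral set.

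Finally, let $z_1(\zeta),\dots,z_{n-1}(\zeta)$ be algebraically independent entire functions, and put $H(\zeta)=\zeta\,q(z(\zeta))$. This function is nonconstant. If $\gamma_1,\dots,\gamma_n$ are linearly independent over $\mathbb Q$, then the functions $e^{\gamma_jH}$ are algebraically independent. So one of them, say $t(\zeta)$, is transcendental over $\mathbb C(z(\zeta))$. The map $(z(\zeta),t(\zeta))$ lifts to a Zariski-dense entire curve in $X$. Since $(t-1)/q(z)$ is entire, every $f$ is entire along this curve, and so the curve omits $D$. ∎

## §7. Examples: Big Divisors with Dense Integral Points

This section proves Theorem 0.8 by exhibiting functions as in Proposition 6.1.

*Proof of Theorem 0.8a.* Let $e=m-n+1$, so that $r=2e+n-1$ and $r-m=e$. Gale's lemma ([Gale 1956]; see [Matoušek 2003, §3.5]) says that every open half-space of $\mathbb R^n$ bounded by a hyperplane through the origin contains at least $e$ of the vectors

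$$(-1)^i(1,i,i^2,\dots,i^{n-1}),\qquad i=1,\dots,r .$$

Let $u_i$ be the monomial in $t,z_1,\dots,z_{n-1}$ with this exponent vector. The vectors span $\mathbb R^n$, which gives (i), and Gale's lemma gives (ii). ∎

*Proof of Theorem 0.8b.* Consider the equations

$$v_1+\dots+v_n=1,\qquad y_1+y_2=1,\qquad y_1y_2=v_1\cdots v_n .$$

Over $\mathbb Q(v_3,\dots,v_n)$ they define a smooth conic in $(v_1,y_1)$ through $(0,0)$. Its function field $K_0$ is therefore purely transcendental over $\mathbb Q$, of transcendence degree $n-1$. In $K_0(t)$, put

$$u_i=\frac t{v_i^{3n}}\quad(1\le i\le n),\qquad u_{n+1}=\frac{y_1^5y_2}t,\qquad u_{n+2}=\frac{y_1y_2^5}t .$$

The ratios $v_i/v_j$ are algebraic over $\mathbb Q(u_1,\dots,u_{n+2})$. Hence so are the $v_i$, the $y_j$ and $t$. This gives (i).

For (ii), let $a_1\le\dots\le a_n$ be the numbers $w(v_i)$. Let $b_1\le b_2$ be the numbers $w(y_1^5y_2)/3n$ and $w(y_1y_2^5)/3n$, and put $s=w(t)/3n$. The numbers $w(u_i)/3n$ are then the $s-a_i$ and the $b_j-s$. Let

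$$\sigma=\sum a_i=w(y_1)+w(y_2).$$

Since $\sum v_i=1$, either $a_1=0$ or $a_1=a_2<0$.

We claim that $b_1>a_1$ and $b_2>a_2$, unless all the $a_i$ and $b_j$ are equal.

Suppose first that $\sigma>0$. Since $y_1+y_2=1$, the values $w(y_j)$ are $0$ and $\sigma$. So $b_1=\sigma/3n>0\ge a_1$ and $b_2=5\sigma/3n$. If $a_1<0$, then $a_2<0<b_2$. If $a_1=0$, then $a_2\le\sigma/(n-1)<b_2$, because $n\ge3$.

Suppose next that $\sigma\le0$. Then $w(y_1)=w(y_2)=\sigma/2$, so $b_1=b_2=\sigma/n$ is the mean of the $a_i$. Also $a_1=a_2$, since $a_1=0$ would force all the $a_i$ to vanish. The mean exceeds the minimum unless all the $a_i$ are equal. This proves the claim.

If all the $a_i$ and $b_j$ are equal, (ii) is clear. Otherwise two of the $w(u_i)$ are positive:

- if $s>a_2$, then $s-a_1>0$ and $s-a_2>0$;
- if $a_1<s\le a_2$, then $s-a_1>0$ and $b_2-s>0$;
- if $s\le a_1$, then $b_1-s>0$ and $b_2-s>0$.

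This is (ii), with $r-m=2$. ∎

*Proof of Theorem 0.8c.* Let $p=2e-1$ and $c=e-1$. Choose a $c\times2p$ matrix $(M\mid M')$ over $\mathbb Q$ all of whose $c\times c$ minors are nonzero. We parametrize solutions of

$$Mv+M'y=0,\qquad v_1\cdots v_p=y_1\cdots y_p,\qquad y_p=1 .\tag{7.1}$$

Let $\rho_1,\dots,\rho_{p-1}$ and $y_{c+1},\dots,y_{p-1}$ be indeterminates. There are $2p-2-c=n-1$ of them. Put $\rho_p=(\rho_1\cdots\rho_{p-1})^{-1}$ and $v_i=\rho_iy_i$. The first equation in (7.1) becomes a linear system in $y$, with matrix $(M_{li}\rho_i+M'_{li})$.

Each $c\times c$ minor of this matrix is a polynomial with nonzero constant term in $c<p$ of the $\rho_i$. Any $c$ of the $\rho_i$ are algebraically independent, so the minor is nonzero. Cramer's rule now determines $y_1,\dots,y_c$ and shows that they are nonzero.

Let $\Pi=v_1\cdots v_p=y_1\cdots y_p$, and put

$$u_i=\frac{t\,\Pi}{v_i^p},\qquad u_{p+i}=\frac{\Pi}{t\,y_i^p}\qquad(1\le i\le p).$$

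There are $r=2p$ of these functions. We have $u_1\cdots u_p=t^p$. Hence $t$, and then all ratios among the $v_i$ and $y_j$, are algebraic over $\mathbb Q(u_1,\dots,u_r)$. This gives (i).

For (ii), put $s=w(t)$, $V_i=pw(v_i)-w(\Pi)$, and $Y_i=pw(y_i)-w(\Pi)$. Then

$$w(u_i)=s-V_i,\qquad w(u_{p+i})=-s-Y_i,\qquad \sum V_i=\sum Y_i=0 .$$

Let $-\psi\le0$ be the least of the $2p$ numbers $V_i$ and $Y_i$. By (7.1), any $c$ of the elements $v_i,y_i$ are $\mathbb Q$-linear combinations of the others. So the minimum is attained at least $c+1=e$ times.

If $|s|<\psi$, these $e$ indices give positive values $w(u_i)$.

If $s\ge\psi$ and $s>0$, let $L$ be the number of $i$ with $V_i\ge s$. Then

$$0=\sum V_i\ge Ls-(p-L)\psi\ge(2L-p)s .$$

So $L\le e-1$, and at least $p-L\ge e$ of the numbers $s-V_i$ are positive. The case $s\le-\psi$, $s<0$ is symmetric.

In the remaining case $s=\psi=0$, and all the $w(u_i)$ vanish. Thus (ii) holds with $r-m=e$. ∎

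**Remark 7.2.** The divisors in these examples are not claimed to be ample or to intersect properly. The examples therefore do not contradict the versions of Conjecture 0.2 that make those assumptions.

## References

**Autissier, P.**
2011. Sur la non-densité des points entiers. *Duke Math. J.* 158, 13–27.

**Birkar, C., Cascini, P., Hacon, C. D., and McKernan, J.**
2010. Existence of minimal models for varieties of log general type. *J. Amer. Math. Soc.* 23, 405–468.

**Corvaja, P. and Zannier, U.**
2010. Integral points, divisibility between values of polynomials and entire curves on surfaces. *Adv. Math.* 225, 1095–1118.

**Demailly, J.-P., Hacon, C. D., and Păun, M.**
2013. Extension theorems, non-vanishing and the existence of good minimal models. *Acta Math.* 210, 203–259.

**Gale, D.**
1956. Neighboring vertices on a convex polyhedron. In *Linear Inequalities and Related Systems*, Ann. of Math. Studies 38, 255–263.

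**Gongyo, Y.**
2015. Remarks on the non-vanishing conjecture. *Adv. Stud. Pure Math.* 65, 107–116.

**Guo, B., Hou, L., and Xie, S.-Y.**
2026pre. Entire curves on surfaces of log general type. Preprint arXiv:2612.24584.

**Hacon, C. D., McKernan, J., and Xu, C.**
2014. ACC for log canonical thresholds. *Ann. of Math.* 180, 523–571.

**Heier, G. and Levin, A.**
2020. On the degeneracy of integral points and entire curves in the complement of nef effective divisors. *J. Number Theory* 217; arXiv:1907.00896.

**Iitaka, S.**
1982. *Algebraic Geometry.* Graduate Texts in Mathematics 76, Springer.

**Kollár, J. and Mori, S.**
1998. *Birational Geometry of Algebraic Varieties.* Cambridge University Press.

**Kovács, S. J. and Patakfalvi, Zs.**
2017. Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension. *J. Amer. Math. Soc.* 30, 959–1021.

**Levin, A.**
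2009. Generalizations of Siegel's and Picard's theorems. *Ann. of Math.* 170, 609–655.

**Matoušek, J.**
2003. *Using the Borsuk–Ulam Theorem.* Springer.

**Noguchi, J. and Winkelmann, J.**
2002. Holomorphic curves and integral points off divisors. *Math. Z.* 239, 593–610.

**OpenAI**
2026pre. Vojta's conjecture and strong Bombieri–Lang. Preprint, 11 December 2026.

**Robinson, A. and Roquette, P.**
1975. On the finiteness theorem of Siegel and Mahler concerning diophantine equations. *J. Number Theory* 7, 121–176.

**Ru, M. and Vojta, P.**
2020. A birational Nevanlinna constant and its consequences. *Amer. J. Math.* 142, 957–991.

**Vojta, P.**
2011. Diophantine approximation and Nevanlinna theory. In *Arithmetic Geometry*, Lecture Notes in Mathematics 2009, Springer, 111–224.
2020pre. Birational Nevanlinna constants, beta constants, and diophantine approximation to closed subschemes. Preprint arXiv:2008.00405.
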